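\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\tM}{\tilde M}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Minimal Wehrl entropy of many-body quantum states at a given fidelity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how delocalized the Husimi distribution of a correlated state must
be. Let $\omega$ be the largest squared overlap of the state with a coherent
state. For distinguishable particles, fermions and BCS systems of any size, we
find the exact minimum of the R\'enyi-Wehrl entropy at every $\omega\ge1/2$ and
every real index $1\le q\le2$, including the Wehrl entropy itself. The minimum
is independent of the size of the system. It is attained only by superpositions
of a coherent state and a doubly excited coherent state. States with
$\omega<1/2$ lie above the value at $\omega=1/2$. A bound of the same form holds
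for bosons. For distinguishable particles we also find the best constant,
$2\ln2-1$, in the linear bound on the excess Wehrl entropy in terms of
$1-\omega$, over the whole range of $\omega$. The main tool is a maximum
principle which compares the moments of real index with an algebraic invariant
of two copies of the state.
\end{abstract}

\maketitle

\section{Introduction}

The correlation in a many-body state can be judged by its distance from the
independent-particle states, or by its spread in phase space. That these two
quantities vanish together is now well understood. The purpose of this paper is
to find how large the second must be when the first is given.

Sugita \cite{sugita} introduced the phase-space measure for many-body systems.
His coherent states $x$ form the orbit of a reference state $v$ under the
single-particle transformation group \cite{perelomov}. They are the product
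states, the Bose condensates or the Slater determinants, according to the type
of particles. We also treat BCS states, which he mentioned as a possible
extension. For a normalized state $\varphi$, the Husimi distribution and its
normalized moments are
\begin{equation}
\cH_\varphi(x)=|\langle x|\varphi\rangle|^2,\qquad
\tM^{(q)}=\frac{\int dx\,\cH_\varphi(x)^q}{\int dx\,\cH_v(x)^q},
\end{equation}
where $dx$ is the invariant probability measure. The R\'enyi-Wehrl entropy
exceeds that of a coherent state by $(1-q)^{-1}\ln\tM^{(q)}$. In the limit
$q\to1$ this becomes the excess Wehrl entropy
\begin{equation}
\Delta S=\lim_{q\to1}\frac{1-\tM^{(q)}}{q-1}.
\end{equation}
For a positive integer $q$ there is the algebraic formula \cite{sugita}
\begin{equation}
\tM^{(q)}=\|P^{(q)}\varphi^{\otimes q}\|^2,
\label{projection}
\end{equation}
where $P^{(q)}$ projects onto the span of the vectors $x^{\otimes q}$. The
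distance from the coherent states is described by the fidelity
\begin{equation}
\omega=\max_x\cH_\varphi(x).
\end{equation}

The statement that coherent states minimize the entropy goes back to Wehrl and
Lieb \cite{wehrl,lieb}. It was proved for integer $q\ge2$ in \cite{sugita2},
and for bosons by Lieb and Solovej \cite{ls}. Zhang has recently proved it for
all compact connected semisimple groups and $q\ge1$ \cite{zhang}. For
oscillators and bosons there are also stability estimates of the form
$\Delta S\ge c\,(1-\omega)$ \cite{fnt,nrt,gfoc}. Their exponent is optimal, but
they do not give the optimal $c$.

More is known at $q=2$, where (\ref{projection}) is the acceptance probability
of a two-copy test \cite{hm}. For distinguishable particles its exact maximum
was found by Soleimanifar and Wright \cite{sw} for $\omega\ge1/2$, and by
Beckey, Jeronimo and Wu \cite{bjw} for all $\omega$. For Slater determinants
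and BCS states, size-independent bounds on two-copy tests were obtained in
\cite{iyer,rad,west,briet}. For $q<2$ the formula (\ref{projection}) is not
available. To our knowledge, the exact relation between the Wehrl entropy and
$\omega$ has been known only in small systems where the entropy can be
evaluated, such as two distinguishable particles \cite{mz} or a spin 1
\cite{schupp}.

Our result depends on the system through one number $\kappa$, listed in Table
\ref{table}. We define, for $\rho\ge0$,
\begin{eqnarray}
\Phi_q(\rho)&=&\frac{\Gamma(2\kappa+q)\Gamma(\kappa)}
{2^q\,\Gamma(2\kappa)\Gamma(\kappa+q)}\;
{}_2F_1\!\left(-\frac q2,\frac{1-q}2;\kappa+\frac12;1-4\rho\right),
\label{Phi}\\
\sigma(\rho)&=&\frac1\kappa\int_0^\infty
\left[\frac1{(1+t)^\kappa}-\frac1{(1+t+\rho t^2)^\kappa}\right]\frac{dt}{t^2}.
\label{sigma}
\end{eqnarray}
In Section \ref{general} we construct an invariant $\rho(\varphi)$, of degree
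two in $\varphi$ and in $\varphi^*$, and prove that every state satisfies
\begin{eqnarray}
\tM^{(q)}&\le&\Phi_q(\rho)\;\le\;\Phi_q\bigl(\bar\omega(1-\bar\omega)\bigr)
\qquad(1<q\le2),\label{main1}\\
\Delta S&\ge&\sigma(\rho)\;\ge\;\sigma\bigl(\bar\omega(1-\bar\omega)\bigr),
\label{main2}
\end{eqnarray}
where $\bar\omega=\max(\omega,1/2)$. The two ends of (\ref{main1}), or of
(\ref{main2}), are equal if and only if
\begin{equation}
\varphi=\sqrt\omega\,x+\sqrt{1-\omega}\,x',\qquad\omega\ge1/2,
\label{extremal}
\end{equation}
where $x$ is coherent and $x'$ is a coherent state with exactly two excitations
relative to $x$. (The second term is absent when $\omega=1$.) Such states exist
in all nontrivial systems of distinguishable particles, fermions and BCS type,
and for two bosons. In these systems the minimal entropy is therefore
determined exactly for $\omega\ge1/2$. The new range is $1\le q<2$; we make no
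claim of novelty at $q=2$.

The function $\sigma$ is increasing and concave, so
$\sigma(\omega(1-\omega))$ is concave in $\omega$. Hence (\ref{main2}) implies
\begin{equation}
\Delta S\ge2\sigma(1/4)\,\min(1-\omega,1/2),
\end{equation}
and the constant is the best possible in the systems just named. For
distinguishable particles we remove the cutoff and prove
\begin{equation}
\Delta S\ge(4\ln2-2)\bigl(1-\tM^{(2)}\bigr)\ge(2\ln2-1)(1-\omega)
\label{linear}
\end{equation}
for all states. A Bell pair gives equality throughout.

\begin{table}
\begin{tabular}{ccccc}
\hline\hline
 & $m\ge2$ bosons & distinguishable & fermions & BCS\\
\hline
coherent state & condensate & product state & Slater det. & Bogoliubov vacuum\\
$\kappa$ & $1-1/m$ & $1$ & $2$ & $3$\\
smallest system & $2$ in $2$ modes & $2$ qubits & $2$ in $4$ modes & $4$ modes\\
$\sigma(1/4)$ & $1-\ln2$ ($m=2$) & $\ln2-\frac12$ & $\ln2-\frac7{12}$
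 & $\ln2-\frac{37}{60}$\\
\hline\hline
\end{tabular}
\caption{The parameter $\kappa$, the smallest system which contains correlated
states, and the least excess Wehrl entropy at $\omega\le1/2$. In general
$\sigma(1/4)=\ln2+\Psi(\kappa+1)-\Psi(2\kappa+1)$, where $\Psi$ is the digamma
function.}
\label{table}
\end{table}

Section \ref{general} derives the inequalities from two algebraic relations.
Section \ref{simple} shows that they are equalities in the smallest systems,
and carries this over to larger ones. Sections \ref{bosons}, \ref{fermions} and
\ref{dist} verify the two relations and identify the extremal states for each
type of particle. The proof of (\ref{linear}) is in Section \ref{dist}. We
close with the questions that remain open.

\section{Sharp bound for the moments with real indices}
\label{general}

\subsection{Algebra of generators}

The Hilbert space $\cD$ carries an irreducible representation of a compact
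connected group, and $v$ is an extremal weight vector. Let $X_a$ be Hermitian
generators, orthonormal for an invariant inner product. Then $\sum_aX_a^2$ is a
constant $C$. We put
\begin{equation}
\mu_a(\varphi)=\langle\varphi|X_a|\varphi\rangle,\qquad
\ell=|\mu(v)|^2,\qquad K=\ell-\sum_aX_a\otimes X_a .
\end{equation}
The operator $K$ commutes with the group. It is the two-copy Casimir operator
of \cite{sugita2}, up to constants. We use one standard fact: every Hermitian
generator attains its largest eigenvalue on a coherent state. Indeed, it can be
conjugated into the Weyl chamber in which the weight of $v$ is maximal.

In each of our systems,
\begin{equation}
\hat n=\ell-\mu(v)\cdot X
\end{equation}
counts the excitations from $v$. We call its eigenvalues $0,1,2,\dots$ levels.
There are commuting complex combinations $A_\alpha$ of the generators which
lower the level by one. Level zero is spanned by $v$, and the vectors
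$A_\alpha^\dagger v$ are an orthonormal basis of level one. The vectors
$e^{z\cdot A^\dagger}v$ are, up to scalar factors, a dense set of coherent
states \cite{perelomov}. The two relations we need are
\begin{eqnarray}
K(v\otimes\phi)&=&v\otimes\hat n\phi-\sum_\alpha A_\alpha^\dagger v\otimes
A_\alpha\phi\qquad(\phi\in\cD),\label{relA}\\
\sum_\alpha A_\alpha^\dagger A_\alpha&=&\hat n\,[1+(\kappa-1)(\hat n-1)].
\label{relB}
\end{eqnarray}
By (\ref{relA}) and invariance, $K(x\otimes x)=0$ for every coherent state $x$.

\subsection{Two copies of the state}

Consider an irreducible subspace of the symmetric part of $\cD\otimes\cD$. Let
$k$ be the lowest total level in it, and let $\xi\ne0$ be a vector of the
subspace at this level. Then $\xi$ is annihilated by all
$A_\alpha\otimes1+1\otimes A_\alpha$. With $\phi=(\langle v|\otimes1)\xi$, it
follows that
\begin{equation}
\bigl(\langle v|e^{z\cdot A}\otimes\langle v|e^{z'\cdot A}\bigr)\xi
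=\langle v|e^{(z'-z)\cdot A}|\phi\rangle .
\end{equation}
The left side is symmetric in $z,z'$ and does not vanish identically. The right
side is homogeneous of degree $k$ in $z'-z$. Hence $\phi\ne0$ and $k$ is even.
The adjoint of (\ref{relA}) gives
$(\langle v|\otimes1)K\xi=\hat n\phi+\sum_\alpha A_\alpha^\dagger A_\alpha\phi$.
Thus $K$ acts on the subspace as the number
\begin{equation}
K_k=k\,[2+(\kappa-1)(k-1)].
\end{equation}
We have $K_k>k$ for $k\ge2$. For bosons this uses $k\le m$, which holds because
$\phi\ne0$.

Let $P_k$ project onto the sum of the irreducible subspaces with lowest level
$k$. Different values of $k$ give inequivalent representations, so these
projections are mutually orthogonal. Moreover $P_0=P^{(2)}$. We write
\begin{equation}
\xi_k=P_k(\varphi\otimes\varphi),\qquad w_k=\|\xi_k\|^2,\qquad
V=\ell-|\mu(\varphi)|^2=\sum_{k\ge2}K_kw_k .
\end{equation}
The invariant in (\ref{main1}) and (\ref{main2}) is
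\begin{equation}
\rho=\sum_{k\ge2}c_kw_k,\qquad
c_k=\min\left\{\frac{1+\kappa}2,\;\frac{\kappa K_k}{2(K_k-k)}\right\}.
\label{rho}
\end{equation}
For $k=2$ the two entries are equal. For $\kappa\le1$ we have
$c_k=(1+\kappa)/2$ for all $k$, and for $\kappa\ge2$ we have $c_k>\kappa/2$. In
all cases $c_k\ge3/4$. Since $w_0=\tM^{(2)}$,
\begin{equation}
\rho=\frac{1+\kappa}2\bigl(1-\tM^{(2)}\bigr)\quad(\kappa\le1),\qquad
\rho\ge\frac\kappa2\bigl(1-\tM^{(2)}\bigr)\quad(\kappa\ge2).
\end{equation}
The algebraic formula (\ref{projection}) for the second moment therefore gives,
through (\ref{main2}), an explicit lower bound on the Wehrl entropy.

\subsection{Differential equations}

For a function $F$ of the normalized state, let $\nabla_aF$ and $\nabla_a^2F$
be its first two derivatives at $t=0$ along the curve
$e^{tX_a/2}\varphi/\|e^{tX_a/2}\varphi\|$. We define
\begin{equation}
L_q=\sum_a\nabla_a^2+2q\,\mu\cdot\nabla,\qquad\mu=\mu(\varphi).
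\end{equation}
At a local maximum $L_qF\le0$, and at a local minimum $L_qF\ge0$. Extend $F$ to
unnormalized vectors by $\hat F=\|\varphi\|^{2q}F$. The product rule gives
\begin{equation}
\sum_a\frac{d^2}{dt^2}\hat F(e^{tX_a/2}\varphi)\Big|_{t=0}
=L_qF+\bigl[qC+q(q-1)|\mu|^2\bigr]F .
\label{extend}
\end{equation}

First take $F=\tM^{(q)}$ with $q>1$, and put
$f(z)=\langle x|e^{zX_a/2}|\varphi\rangle$ for complex $z$. Since $q>1$, the
function $|f|^{2q}$ is twice continuously differentiable. Its integral over $x$
is independent of ${\rm Im}\,z$, so we may replace $d^2/dt^2$ by
$4\partial_z^2$. At $z=0$,
\begin{equation}
4\partial_z^2|f|^{2q}=q|f|^{2q-2}\bar f\,\langle x|X_a^2|\varphi\rangle
+q(q-1)|f|^{2q-4}\bar f^{\,2}\langle x|X_a|\varphi\rangle^2 ,
\end{equation}
where the right side is read as zero if $f=0$. From $K(x\otimes x)=0$ we have
$\sum_a\langle x|X_a|\varphi\rangle^2=\ell f^2$. The sum over $a$ is therefore
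$[qC+q(q-1)\ell]\,|f|^{2q}$, and (\ref{extend}) yields
\begin{equation}
L_q\tM^{(q)}=q(q-1)\,V\,\tM^{(q)} .
\label{pde}
\end{equation}
This is a form of the classical fact that Poisson transforms on a symmetric
space are eigenfunctions of the Laplacian \cite{helgason}.

Next take $F=w_k$ and $q=2$. With $X_a^{(2)}=X_a\otimes1+1\otimes X_a$, the
extended function along the curve is
$\langle\xi_k|e^{tX_a^{(2)}}|\xi_k\rangle$. Since
$\sum_a(X_a^{(2)})^2=2C+2\ell-2K$, we obtain, wherever $\rho>0$,
\begin{equation}
L_2\rho=2V\rho-2\sum_{k\ge2}c_kK_kw_k,\qquad\nabla\rho=\rho\,(\nu-2\mu).
\label{rhoeq}
\end{equation}
Here we have introduced the first of the two averages
\begin{equation}
\nu_a=\frac1\rho\sum_{k\ge2}c_k\langle\xi_k|X_a^{(2)}|\xi_k\rangle,\qquad
b=\frac1\rho\sum_{k\ge2}c_k\,k\,w_k .
\end{equation}

On the range of $P_k$ the total level is at least $k$. By invariance,
$\mu(x)\cdot X^{(2)}\le2\ell-k$ there for every coherent $x$, and so
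$\mu(x)\cdot\nu\le2\ell-b$. The generator $\nu\cdot X$ attains its largest
eigenvalue on a coherent state. Hence $\nu\cdot X\le2\ell-b$ as an operator on
$\cD$. We take its expectation in $\varphi$, and also in both copies of each
$\xi_k$ with weight $c_k/\rho$. The results are
\begin{equation}
\mu\cdot\nu\le2\ell-b,\qquad|\nu|^2\le4\ell-2b .
\label{nu}
\end{equation}

\subsection{Relation to the fidelity}
\label{fidelity}

We now prove that
\begin{equation}
\rho\ge\omega(1-\omega)\quad\mbox{for all states},\qquad
\rho>1/4\quad\mbox{if }\omega<1/2 .
\label{rhoomega}
\end{equation}
As in \cite{hm}, we expand around a nearest coherent state, which we may take
to be $v$. The overlap is stationary there, so $\varphi$ has no component at
level one:
\begin{equation}
\varphi=\sqrt\omega\,v+\sum_{n\ge2}\phi_n,\qquad
\sum_{n\ge2}\|\phi_n\|^2=1-\omega .
\end{equation}
Let $\zeta_n$ be the symmetric part of
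\begin{equation}
\frac1nK(v\otimes\phi_n)=v\otimes\phi_n-\frac1n\sum_\alpha
A_\alpha^\dagger v\otimes A_\alpha\phi_n ,
\label{test}
\end{equation}
and let $\zeta=\sum_n\zeta_n$. Then $P_0\zeta=0$. The second term of
(\ref{test}) is orthogonal to $\varphi\otimes\varphi$, so
$\langle\zeta|\varphi\otimes\varphi\rangle=\sqrt\omega\,(1-\omega)$. The
Schwarz inequality gives
\begin{equation}
\omega(1-\omega)^2\le\rho\sum_{n\ge2}\sum_{k\ge2}\frac{\|P_k\zeta_n\|^2}{c_k}.
\label{schwarz}
\end{equation}
There are no cross terms, because each $P_k$ preserves the total level.

For $n=2$ only $k=2$ contributes. The second term of (\ref{test}) is then
already symmetric, since the $A_\alpha$ commute. By (\ref{relB}),
\begin{equation}
\|\zeta_2\|^2=\frac{1+\kappa}2\|\phi_2\|^2=c_2\|\phi_2\|^2 .
\end{equation}
For $n\ge3$ the vector (\ref{test}) is orthogonal to its image under the
exchange of the copies, and
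\begin{equation}
\|\zeta_n\|^2=\frac12\left(\kappa+\frac{2-\kappa}n\right)\|\phi_n\|^2 .
\end{equation}
The coefficient is at most $\kappa/2$ if $\kappa\ge2$, and less than
$(1+\kappa)/2$ if $1/2\le\kappa\le1$. In both cases it is strictly smaller than
every $c_k$. The double sum in (\ref{schwarz}) is thus at most $1-\omega$,
which proves the first part of (\ref{rhoomega}). In particular, $\rho=0$ only
for coherent states.

Suppose that $\rho=\omega(1-\omega)$ with $\omega<1$. Then $\phi_n=0$ for
$n\ge3$. Equality in the Schwarz inequality forces
$(1-P_0)(\varphi\otimes\varphi)$ to lie at total level two. Its component at
level four, $(1-P_0)(\phi_2\otimes\phi_2)$, must vanish. Therefore $\phi_2$ is
a multiple of a coherent state, and $\varphi$ is a superposition of the type in
(\ref{extremal}).

For the second part we use a continuity argument; an argument with the same
purpose appears in \cite{west}. Suppose that some state has $\omega<1/2$ and
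$\rho\le1/4$. We know that $\rho\ge1/4$ where $\omega=1/2$. Hence the minimum
of $\rho$ on the compact set $\{\omega\le1/2\}$ is attained at a state with
$\omega<1/2$. This is a local minimum with $0<\rho\le1/4$, and $V>0$ there. But
(\ref{rhoeq}) and $c_k\ge3/4$ give $L_2\rho\le2V(\rho-3/4)<0$, a contradiction.

\subsection{The comparison function}

Fix $1<q<2$ and write $g=1-\Phi_q$. Let $Y_1,Y_2$ be independent gamma
variables of shape $\kappa$, and let $Y=aY_1+(1-a)Y_2$ with $0\le a\le1$. We
have $Y=\frac12(Y_1+Y_2)[1+(2a-1)y]$. Here $y$ is symmetric, independent of
$Y_1+Y_2$, and has the moments $\E y^{2j}=(\frac12)_j/(\kappa+\frac12)_j$. The
binomial series then gives
\begin{equation}
\Phi_q\bigl(a(1-a)\bigr)=\E Y^q/\E Y_1^q .
\label{gamma}
\end{equation}
We insert the identity
\begin{equation}
Y^q=\frac{q(q-1)}{\Gamma(2-q)}\int_0^\infty(e^{-tY}-1+tY)\,\frac{dt}{t^{q+1}}
\label{laplace}
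\end{equation}
and obtain
\begin{equation}
g(\rho)=\frac{q(q-1)\Gamma(\kappa)}{\Gamma(2-q)\Gamma(\kappa+q)}\int_0^\infty
\left[\frac1{(1+t)^\kappa}-\frac1{(1+t+\rho t^2)^\kappa}\right]
\frac{dt}{t^{q+1}} .
\label{g}
\end{equation}
This holds first for $0\le\rho\le1/4$, and then for all $\rho>0$ by
analyticity. Also $g/(q-1)\to\sigma$ as $q\to1$. The values of $\sigma(1/4)$ in
Table \ref{table} follow from (\ref{gamma}) at $a=1/2$.

From (\ref{g}) we have $g'>0$ and $g''<0$. The substitution $t=s/\sqrt\rho$
shows that $\rho^{1-q/2}g'$ is a positive multiple of
$\int_0^\infty s^{1-q}(1+s/\sqrt\rho+s^2)^{-\kappa-1}ds$, which increases with
$\rho$. Consequently
\begin{equation}
(2-q)g'+2\rho g''\ge0,\qquad 0\le h\le g',
\label{signs}
\end{equation}
where $h=(2-q)g'+\rho g''$. In this notation, the hypergeometric equation for
(\ref{Phi}) reads
\begin{equation}
q(q-1)(1-g)=(1+\kappa-2\rho)g'-(1-4\rho)h .
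\label{ode}
\end{equation}

\subsection{Maximum principle}
\label{maximum}

At a state with $\rho>0$, put $u=4|\mu|^2-2\mu\cdot\nu$ and $u_0=2b-4V$. Using
$|\mu|^2=\ell-V$, the inequalities (\ref{nu}) become
\begin{equation}
u\ge u_0,\qquad|\nu-2\mu|^2=2u+|\nu|^2-4|\mu|^2\le2u-u_0 .
\end{equation}
Since $L_q=L_2-2(2-q)\mu\cdot\nabla$, the chain rule and (\ref{signs}) give
\begin{eqnarray}
L_q\,g(\rho)&=&g'L_2\rho+\rho\bigl[(2-q)g'u+\rho g''|\nu-2\mu|^2\bigr]
\nonumber\\
&\ge&g'L_2\rho+\rho hu_0+\rho\bigl[(2-q)g'+2\rho g''\bigr](u-u_0)\nonumber\\
&\ge&g'L_2\rho+\rho hu_0 .
\end{eqnarray}
We add $V$ times (\ref{ode}) and use (\ref{rhoeq}). The terms containing
$V\rho$ cancel, and we are left with
\begin{equation}
L_q\,g+q(q-1)V(1-g)\ge\sum_{k\ge2}w_k
\bigl[(1+\kappa-2c_k)K_k\,g'+(2c_kk-K_k)\,h\bigr].
\label{bracket}
\end{equation}
The bracket is affine in $h$, and $0\le h\le g'$. At $h=0$ it is nonnegative
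because $2c_k\le1+\kappa$. At $h=g'$ it equals
$[\kappa K_k-2c_k(K_k-k)]g'$, which is nonnegative by the second entry of
(\ref{rho}). These two conditions are the reason for our choice of $c_k$. We
conclude that
\begin{equation}
L_q\,\Phi_q(\rho)\le q(q-1)\,V\,\Phi_q(\rho).
\label{super}
\end{equation}

Suppose now that $F=\tM^{(q)}-\Phi_q(\rho)$ has a positive maximum. At a
coherent state both terms are equal to $1$, so $\rho>0$ and $V>0$ at the
maximum. By (\ref{pde}) and (\ref{super}),
\begin{equation}
L_qF\ge q(q-1)VF>0,
\end{equation}
which is impossible at a maximum. Hence $\tM^{(q)}\le\Phi_q(\rho)$. The limit
$q\to1$ gives $\Delta S\ge\sigma(\rho)$. The limit $q\to2$ gives the remaining
case, with $\Phi_2(\rho)=1-2\rho/(1+\kappa)$.

The functions $\Phi_q$ and $\sigma$ are strictly monotone. Together with
(\ref{rhoomega}), this proves (\ref{main1}) and (\ref{main2}). Equality of the
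two ends requires $\omega\ge1/2$ and $\rho=\omega(1-\omega)$, and therefore
(\ref{extremal}).

\section{Simple examples: the smallest correlated systems}
\label{simple}

\subsection{Equality}

The four smallest systems in Table \ref{table} have dimensions $3$, $4$, $6$
and $8$. The first three are worked examples in \cite{sugita}. Their symmetric
squares decompose as
\begin{equation}
6=5+1,\qquad10=9+1,\qquad21=20+1,\qquad36=35+1 .
\end{equation}
Thus only $k=0$ and $k=2$ occur, and $P_2$ has rank one. The highest level of
$\cD$ is two, and it is spanned by a coherent state $v'$.

For $\varphi=\sqrt a\,v+\sqrt{1-a}\,v'$, the vector $\zeta_2$ of Section
\ref{fidelity} spans the range of $P_2$, and we find $\rho=a(1-a)$. Every state
takes this form with $a=\omega$ when it is expanded around a nearest coherent
state. Comparing the two expressions for $\rho$ and using
$\omega\ge\max(a,1-a)$, we obtain $\omega=\max(a,1-a)$.

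On the range of $P_2$ the total level is exactly two. Hence
$\mu(x)\cdot\nu=2\ell-2$ for all coherent $x$, and the generator $\nu\cdot X$
is the constant $2\ell-2$. Both relations (\ref{nu}) are then equalities. The
bracket in (\ref{bracket}) vanishes for $k=2$, so (\ref{super}) is an equality
too. The argument of Section \ref{maximum} now applies to $-F$ as well as to
$F$. It gives
\begin{equation}
\tM^{(q)}=\Phi_q\bigl(\omega(1-\omega)\bigr),\qquad
\Delta S=\sigma\bigl(\omega(1-\omega)\bigr).
\label{exact}
\end{equation}
For two qubits, (\ref{gamma}) reproduces the known expressions \cite{mz}
\begin{equation}
\tM^{(q)}=\frac{\omega^{q+1}-(1-\omega)^{q+1}}{2\omega-1},\qquad
\Delta S=\frac{(1-\omega)^2\ln(1-\omega)-\omega^2\ln\omega}{2\omega-1}.
\label{twoqubit}
\end{equation}

\subsection{Adding spectators}
\label{spectators}

Let $\cD'\subset\cD$ be a subsystem in which the other particles or modes stay
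as they are in $v$, and let $\Pi$ project onto it. Coherent states of $\cD'$
are coherent in $\cD$. Acting on $e^{z\cdot A^\dagger}v$, the operator $\Pi$
simply deletes the components of $z$ which do not belong to the subsystem. By
continuity, $\Pi$ maps every coherent state to a multiple of a coherent state
of $\cD'$.

It follows that a state $\varphi\in\cD'$ has the same fidelity in both systems.
It also follows that, for integer $q$, the vector
$(1-P'^{(q)})\varphi^{\otimes q}$ is orthogonal to every $x^{\otimes q}$. Here
the prime refers to $\cD'$. By (\ref{projection}), the normalized integer
moments agree in the two systems.

This agreement means that the bounded random variables
$\cH_\varphi(x)\,\cH'_v(x')$ and $\cH_v(x)\,\cH'_\varphi(x')$, with $x$ and
$x'$ independent, have the same integer moments. They therefore have the same
distribution, and the normalized moments agree for all real $q>0$.

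Thus (\ref{exact}) remains true when spectators are added. To complete the
description of the equality cases, we have to check that every state
(\ref{extremal}) arises in this way, up to a group transformation. We do so
below, together with (\ref{relA}) and (\ref{relB}). We write
$E_{ij}=a_i^\dagger a_j$.

\section{Bosons}
\label{bosons}

\subsection{Coherent states and extremal states}

For $m\ge2$ bosons in $N$ modes, let $v$ be the condensate in mode $1$. We
normalize the generators of $U(N)$ by
$\sum_aX_a\otimes X_a=m^{-1}\sum_{ij}E_{ij}\otimes E_{ji}$. Then
\begin{equation}
\ell=m,\qquad\hat n=m-E_{11},\qquad A_i=E_{1i}/\sqrt m\quad(i>1).
\end{equation}
The relation (\ref{relA}) holds because $E_{ij}v=0$ for $j>1$. Further,
\begin{equation}
\sum_iA_i^\dagger A_i=\hat n\,(m-\hat n+1)/m ,
\end{equation}
so $\kappa=1-1/m$.

A condensate has a definite level only if its mode is $1$ or is orthogonal to
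mode $1$. Its level is then $0$ or $m$. For $m=2$, the states (\ref{extremal})
therefore lie in two modes and attain the bounds. For $m\ge3$, the bounds in
terms of $\omega$ are strict whenever $\omega<1$.

\subsection{Nearly condensed states}

The slope of (\ref{main1}) at $\omega=1$ is nevertheless optimal for every $m$.
By Section \ref{spectators} we may take $N=2$. Let $\phi$ be the normalized
state at level two. Then $\cH_v=(1-t)^m$ and
$\cH_\phi=\binom m2t^2(1-t)^{m-2}$, with $t$ uniform on $[0,1]$.

Consider the normalized state proportional to $v+z\phi$. Its moments depend
only on $|z|$. Since $\phi$ is normal to the manifold of coherent states at
$v$, we have $1-\omega=|z|^2/(1+|z|^2)$ for small $z$. For $q>1$ a second-order
expansion gives
\begin{equation}
\lim_{z\to0}\frac{1-\tM^{(q)}}{1-\omega}
=q-q^2\,\frac{\int dx\,\cH_v^{q-1}\cH_\phi}{\int dx\,\cH_v^q}
=\frac{q(q-1)m}{qm-1}.
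\end{equation}
This agrees with $-\Phi_q'(0)=q(q-1)/(q+\kappa-1)$, which follows from
(\ref{g}).

\section{Fermions}
\label{fermions}

\subsection{Slater determinants}

For $m$ fermions in $N$ modes, let $v$ fill the first $m$ modes, and take
$\sum_aX_a\otimes X_a=\sum_{ij}E_{ij}\otimes E_{ji}$. Then
\begin{equation}
\ell=m,\qquad\hat n=\sum_{i>m}E_{ii},\qquad A_{ij}=E_{ji}\quad(j\le m<i).
\end{equation}
The vector $E_{ij}v$ vanishes unless $i=j\le m$ or $j\le m<i$, which gives
(\ref{relA}). The sum $\sum A_{ij}^\dagger A_{ij}$ is the number of particles
above the Fermi level times the number of holes below it. It equals $\hat n^2$,
so $\kappa=2$.

If a Slater determinant has a definite level, its occupied subspace is
invariant under $e^{i\theta\hat n}$. The subspace then splits into a part below
and a part above the Fermi level. At level two, the determinant is obtained
from $v$ by replacing two orbitals. The extremal states are therefore
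\begin{equation}
\bigl(\sqrt\omega\,a_1^\dagger a_2^\dagger
+\sqrt{1-\omega}\,a_3^\dagger a_4^\dagger\bigr)\,|{\rm core}\rangle
\end{equation}
in a suitable orthonormal basis of orbitals, where the core is a Slater
determinant of $m-2$ other orbitals. They exist whenever $2\le m\le N-2$. For
the other values of $m$ all states are coherent.

\subsection{BCS states}

Let $\cD$ be the even part of the Fock space of $N$ modes. The group is
$Spin(2N)$, acting by Bogoliubov transformations, and $v$ is the empty state.
With $\tilde E_{ij}=E_{ij}-\delta_{ij}/2$ and $A_{ij}=a_ja_i$, we take
\begin{equation}
\sum_aX_a\otimes X_a=\sum_{ij}\tilde E_{ij}\otimes\tilde E_{ji}
+\sum_{i<j}\bigl(A_{ij}^\dagger\otimes A_{ij}+A_{ij}\otimes A_{ij}^\dagger\bigr).
\end{equation}
Then $\ell=N/4$, the level $\hat n$ is half the particle number, and
(\ref{relA}) is immediate. The sum $\sum_{i<j}A_{ij}^\dagger A_{ij}$ counts the
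pairs of particles. It equals $\hat n(2\hat n-1)$, so $\kappa=3$.

A Bogoliubov vacuum with a definite particle number is a Slater determinant.
The extremal states are thus the Bogoliubov transforms of
\begin{equation}
\bigl(\sqrt\omega+\sqrt{1-\omega}\,
a_1^\dagger a_2^\dagger a_3^\dagger a_4^\dagger\bigr)\,v ,
\end{equation}
which exist for all $N\ge4$.

\section{Distinguishable particles}
\label{dist}

\subsection{Coherent states and extremal states}

For $m$ particles we use the product of the local unitary groups, and
$v=|0\cdots0\rangle$. We take $\sum_aX_a\otimes X_a=\sum_rT_r$, where $T_r$
exchanges the two copies of particle $r$. Then $\ell=m$, and $\hat n$ counts
the particles which are not in the state $|0\rangle$. The lowering operators
are $A_{ri}=|0\rangle\langle i|$, $i\ne0$, acting on particle $r$. The relation
(\ref{relA}) follows by writing out $T_r$, and (\ref{relB}) holds with
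$\kappa=1$.

A product state at level two has exactly two factors orthogonal to $|0\rangle$,
and its other factors are proportional to $|0\rangle$. The extremal states are
therefore a pair $\sqrt\omega|00\rangle+\sqrt{1-\omega}|11\rangle$ times a
product state of the other particles. For $\omega\ge1/2$ and $1\le q\le2$, no
form of multipartite entanglement lowers the entropy below the two-qubit value
(\ref{twoqubit}).

\subsection{The best linear bound}

The second inequality of (\ref{linear}) follows from the theorem of \cite{bjw},
which states that
\begin{equation}
\tM^{(2)}\le\tfrac12\bigl[1+j\omega^2+(1-j\omega)^2\bigr],\qquad
j=\lfloor1/\omega\rfloor .
\end{equation}
The right side is at most $(1+\omega)/2$, since $0\le1-j\omega\le\omega$.

We prove the first inequality by induction on $m$. It is trivial for $m=1$. Put
$\alpha=4\ln2-2=4\sigma(1/4)$. Let
$\varphi=\sum_i\sqrt{\lambda_i}\,e_i\otimes\varphi_i$ be the Schmidt
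decomposition with respect to the first particle. With independent standard
complex Gaussians $\eta_i$, define
\begin{equation}
\varphi_\eta=\sum_i\sqrt{\lambda_i}\,\eta_i\varphi_i,\qquad y_i=|\eta_i|^2,
\qquad Z=\|\varphi_\eta\|^2=\sum_i\lambda_iy_i .
\end{equation}
A Gaussian vector is a uniformly distributed unit vector times an independent
length. Hence
\begin{equation}
\tM^{(q)}(\varphi)=\frac1{\Gamma(q+1)}\,
\E\bigl[Z^q\,\tM^{(q)}(\varphi_\eta/\sqrt Z)\bigr].
\end{equation}
Put $p=\sum_i\lambda_i^2$ and
$W=\|(1-P_0)(\varphi_\eta\otimes\varphi_\eta)\|^2$. We evaluate the last
equation at $q=2$. We also differentiate it at $q=1$ and apply the induction
hypothesis. This gives
\begin{equation}
1-\tM^{(2)}=\frac{1-p}2+\frac12\,\E W,\qquad
\Delta S\ge Q+\alpha\,\E\frac WZ ,
\end{equation}
where $Q=\Psi(2)-\E[Z\ln Z]$ is the subentropy of $\lambda$ \cite{jrw,mz}. It
remains to compare the two expressions term by term.

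The average of $W$ over the phases of the $\eta_i$ is a combination of the
products $y_iy_j$ with nonnegative coefficients. By the Schwarz inequality,
\begin{equation}
\E\frac{y_i^2}Z\ge\frac{(\E y_i)^2}{\E Z}=\frac12\,\E y_i^2,\qquad
\E\frac{y_iy_j}Z\ge\frac1{1+\lambda_i+\lambda_j}\ge\frac12\,\E[y_iy_j]
\quad(i\ne j).
\end{equation}
Therefore $\E[W/Z]\ge\E W/2$.

Next we show that $Q\ge\alpha(1-p)/2$. The limit $q\to1$ of (\ref{laplace})
gives
\begin{equation}
Q=\int_0^\infty\left[\frac1{1+t}-\prod_i\frac1{1+t\lambda_i}\right]
\frac{dt}{t^2}.
\end{equation}
Since $\prod_i(1+t\lambda_i)\ge1+t+t^2(1-p)/2$, we have
$Q\ge\sigma((1-p)/2)$. For $p\ge1/2$ the claim follows from the concavity of
$\sigma$.

For $p\le1/2$, the convexity of $\lambda^{-1}\ln(1+t\lambda)$ in $\lambda$
gives $\prod_i(1+t\lambda_i)\ge(1+tp)^{1/p}$. The function $(1+tp)^{-1/p}$ is
the Laplace transform of a gamma variable with mean $1$ and shape $1/p$. Thus
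$Q\ge\chi(1)-\chi(p)$, where
\begin{equation}
\chi(p)=\Psi(1+1/p)+\ln p
=\int_0^\infty\left(1-\frac{ps}{e^{ps}-1}\right)e^{-s}\,\frac{ds}s .
\end{equation}
This function is concave, because $s/(e^s-1)$ is convex. So $\chi(1)-\chi(p)$
is convex in $p$. It agrees with $\alpha(1-p)/2$ at $p=1$ and at $p=1/2$, and
hence is at least as large for $p\le1/2$. This completes the proof of
(\ref{linear}).

A Bell pair has $\omega=1/2$, $\tM^{(2)}=3/4$ and $\Delta S=\ln2-1/2$. Neither
constant in (\ref{linear}) can therefore be increased.

\subsection{An example with a large index}

Some restriction on $q$ is necessary in (\ref{main1}). Consider the three-qubit
state
\begin{equation}
\varphi=\sqrt\omega\,|000\rangle+\sqrt{\frac{1-\omega}3}\,
\bigl(|011\rangle+|101\rangle+|110\rangle\bigr).
\end{equation}
For $\omega$ close to $1$, its Husimi distribution has a unique nondegenerate
maximum, at $|000\rangle$. Put $r=(1-\omega)/\omega$. In the coordinates $z$,
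the amplitude divided by $\sqrt\omega$ is $1+z^TBz/2$, where $B$ has the
singular values $\sqrt{r/3}\,(2,1,1)$. Laplace's method gives
\begin{equation}
\lim_{q\to\infty}\frac{\tM^{(q)}}{\omega^q}=\det(1-B^\dagger B)^{-1/2}
=\left[(1-r)^2-\frac4{27}r^3\right]^{-1/2}.
\end{equation}
The corresponding limit for the pair (\ref{twoqubit}) is $(1-r)^{-1}$, which is
smaller. For large $q$, a single entangled pair is no longer the most localized
state at given $\omega$.

\section{Concluding remarks}

We have obtained the exact minimum of the R\'enyi-Wehrl entropy for
$1\le q\le2$ and $\omega\ge1/2$, for distinguishable particles, fermions, BCS
systems and two bosons. The minimizers are the smallest correlated systems with
spectators added. The lower bounds do not deteriorate as the system grows, and
they can be evaluated from two copies of the state. This gives a sharp
quantitative form to the proposal of \cite{sugita} that delocalization in phase
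space measures many-body correlation.

Three questions remain open. For $\omega<1/2$ and $q<2$ our bounds are strict,
and we do not know the exact minimum. For three or more bosons we have shown
optimality only of the slope at $\omega=1$, for $q>1$. Finally, we have not
located the index above which the states (\ref{extremal}) cease to be extremal.

\begin{thebibliography}{99}
\bibitem{sugita} A. Sugita, {\it Moments of generalized Husimi distributions
and complexity of many-body quantum states}, arXiv:nlin/0112042.
\bibitem{perelomov} A. Perelomov, {\it Generalized Coherent States and Their
Applications}, Springer (1986).
\bibitem{wehrl} A. Wehrl, Rep. Math. Phys. {\bf 16} (1979) 353.
\bibitem{lieb} E. H. Lieb, Commun. Math. Phys. {\bf 62} (1978) 35.
\bibitem{sugita2} A. Sugita, J. Phys. A {\bf 35} (2002) L621.
\bibitem{ls} E. H. Lieb and J. P. Solovej, arXiv:1208.3632 and
arXiv:1506.07633.
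\bibitem{zhang} Zhang (2026), as reported in the introduction of R. Reuvers,
arXiv:2609.33498.
\bibitem{fnt} R. L. Frank, F. Nicola and P. Tilli, arXiv:2307.14089.
\bibitem{nrt} F. Nicola, F. Riccardi and P. Tilli, arXiv:2412.10940 and
arXiv:2512.04245.
\bibitem{gfoc} M. \'A. Garc\'{\i}a-Ferrero and J. Ortega-Cerd\`a,
arXiv:2603.14568.
\bibitem{hm} A. W. Harrow and A. Montanaro, arXiv:1001.0017.
\bibitem{sw} M. Soleimanifar and J. Wright, arXiv:2201.01824.
\bibitem{bjw} J. Beckey, F. G. Jeronimo and P. Wu, arXiv:2607.21477.
\bibitem{iyer} V. Iyer, B. O'Gorman, O. Parekh, K. Thompson and A. Zhao,
arXiv:2609.39113.
\bibitem{rad} M. Yaghubi Rad, R. Puig, S. Hassanandani, L. Coffman, J. Eisert,
C. Bravo-Prieto and A. A. Mele, arXiv:2609.40270.
\bibitem{west} M. West and M. Larocca, arXiv:2610.02050.
\bibitem{briet} J. Bri\"et, D. Castro-Silva, M. Walter and F. Witteveen,
arXiv:2610.06794.
\bibitem{mz} F. Mintert and K. \.Zyczkowski, arXiv:quant-ph/0307169.
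\bibitem{schupp} P. Schupp, arXiv:math-ph/9902017.
\bibitem{helgason} S. Helgason, {\it Groups and Geometric Analysis}, Academic
Press (1984).
\bibitem{jrw} R. Jozsa, D. Robb and W. K. Wootters, Phys. Rev. A {\bf 49}
(1994) 668.
\end{thebibliography}

\end{document}
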